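\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\mbar}{{\overline{M}}}
\newcommand{\so}{{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ev}{{\operatorname{ev}}}
\newcommand{\crs}{{\operatorname{cr}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A vanishing theorem]{A vanishing theorem for Gromov--Witten
subvarieties and quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

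\begin{abstract}
The Gromov--Witten subvarieties of the moduli space of genus 0 stable maps to
$\pp^r$ are shown to carry no holomorphic forms of intermediate degree. The
result holds for all $r$, all degrees, and any number of linear conditions.
The quantum $K$-invariant of a subvariety of dimension $e>0$ is therefore
$1+(-1)^e p_g$. The proof combines the boundary relations on the moduli space
with an entropy inequality for trace functions over finite fields.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Gromov--Witten subvarieties}
Fix integers $r,d\geq 1$. We write $\mbar_n=\mbar_{0,n}(\pp^r,d)$ for the
moduli stack of stable maps over $\cc$. Its dimension is $m+n$, where
\[
 m=(r+1)d+r-3 .
\]
Let $P_1,\ldots,P_n\subset\pp^r$ be general linear subspaces of codimensions
$1\le c_i\le r$. The \emph{Gromov--Witten subvariety}
\[
 Z=\ev_1^{-1}(P_1)\cap\cdots\cap\ev_n^{-1}(P_n)\subset\mbar_n
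\]
is either empty or nonsingular of pure dimension $e=m-\sum_i(c_i-1)$.

The reconstruction theorem of Lee and Pandharipande \cite{lp} computes the
quantum $K$-invariant
\[
 (\so_{P_1},\ldots,\so_{P_n})^K_{0,n,d}=\sum_{k=0}^e(-1)^k\dim H^k(Z,\so_Z).
\]
If $e=0$, the invariant counts rational curves. If $e>0$, it is an alternating
sum of birational invariants of $Z$. We determine every term of the sum.

\begin{theorem}\label{t:1}
Let $Z$ be a nonempty Gromov--Witten subvariety of dimension $e>0$. Then
$H^0(Z,\so_Z)=\cc$, and
\[
 H^k(Z,\so_Z)=0\qquad\text{for } 0<k<e .
\]
\end{theorem}

Let $p_g(Z)=\dim H^e(Z,\so_Z)$. This is the geometric genus of any resolution
of the coarse space of $Z$.

\begin{corollary}\label{c:1}
For every nonempty Gromov--Witten subvariety of dimension $e>0$,
\[
 (\so_{P_1},\ldots,\so_{P_n})^K_{0,n,d}=1+(-1)^e\,p_g(Z).
\]
\end{corollary}

\subsection{Line bundles and point conditions}
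Theorem \ref{t:1} is deduced from a vanishing theorem on the moduli space.

\begin{theorem}\label{t:2}
Let $n\geq1$ and $1\le a_i\le r$. If $n=d+2$, assume
$\sum_i(r+1-a_i)>r+1$. Then
\[
 H^k\Big(\mbar_n,\ \bigotimes_{i=1}^n\ev_i^*\so(-a_i)\Big)=0
 \qquad\text{for } k\neq\dim\mbar_n .
\]
\end{theorem}

When $\ev:\mbar_n\to(\pp^r)^n$ is generically finite, Theorem \ref{t:2} is a
case of Kawamata--Viehweg vanishing. The difficulty lies in the range where
$\ev$ has fibers of positive dimension, so that $\bigotimes\ev_i^*\so(a_i)$ is
not big. For $\pp^2$, this is the range $n<3d-1$. For $\pp^1$ and $d\ge2$, it
includes every $n$. In this range we prove a statement about the whole
singular cohomology of the fibers.

\begin{theorem}\label{t:3}
Let $Z\subset\mbar_n$ be the space of stable maps through $n$ general points.
Assume $Z$ is nonempty of dimension $e>0$. Then $Z$ is connected, and every
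class in $H^k(Z,\cc)$ with $0<k<e$ vanishes on a dense Zariski open subset
of $Z$.
\end{theorem}

The proof studies an irreducible local system $V$ in the cohomology of $Z$ as
the $n$ points move. If $V$ also occurs in a boundary divisor, then the points
on the two sides interact only through the position of the node. We show that
this can happen for only a limited family of splittings of the markings. The
linear equivalences among boundary divisors then produce a big and nef class
which annihilates $V$. Below the middle degree, such an annihilation forces
$V$ to be supported on a divisor.

For $\pp^1$, the limit on the splittings comes from the lantern relation. For
$r\geq2$, we reduce to finite fields and regard the trace function of $V$ as a
tensor with $n$ indices. The splittings in question turn out to minimize the
von Neumann entropy of this tensor, and strong subadditivity \cite{lr}
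restricts how the minimizers can cross.

\subsection{Applications and earlier work}

\subsubsection{}
By Corollary \ref{c:1} and \cite{lp}, the 1-point quantum $K$-invariants of
$\pp^r$ determine all the Hodge numbers $h^{k,0}$ of all nonempty
Gromov--Witten subvarieties. The invariant is at least 1 if $e>0$ is even, and
at most 1 if $e$ is odd. Moreover, $b_1(Z)=0$ if $e\geq2$, and $H^2(Z,\qq)$ is
spanned by divisors if $e\geq3$.

\subsubsection{}\label{s:schur}
Let $\pi$ and $f$ be the universal curve and the universal map over $\mbar_0$,
and let $W_a=R^1\pi_*f^*\so(-a)$. Forgetting the markings one at a time gives
\[
 H^k(\mbar_0,\,W_{a_1}\otimes\cdots\otimes W_{a_n})=
 H^{k+n}\Big(\mbar_n,\ \bigotimes_i\ev_i^*\so(-a_i)\Big).
\]
Under the hypotheses of Theorem \ref{t:2}, these tensor products and all
their Schur summands have cohomology only in degree $m$. The corresponding
quantum $K$-invariants, multiplied by $(-1)^{m+n}$, are therefore characters
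of representations of $GL_{r+1}$ and of the group permuting the equal $a_i$.

\subsubsection{}
Lee and Pandharipande asked which Gromov--Witten subvarieties of
$\mbar_{0,n}(\pp^1,d)$ are rational \cite{lp}. For three point conditions,
rationality results were obtained by Buch--Mihalcea \cite{bm} for
Grassmannians and by Chaput--Perrin \cite{cp} for cominuscule spaces.
Irrational examples for $\pp^2$ were found in \cite{pan}.
Iritani--Milanov--Tonita \cite{imt} computed the Euler characteristics for
$\pp^1$ through degree 4 and for $\pp^2$ through degree 3. We are not aware of
an earlier determination of the individual groups $H^k(Z,\so_Z)$ for general
$n$ and $d$, even for $\pp^1$.

We do not classify the rational subvarieties. Theorem \ref{t:1} shows that
the obstruction given by holomorphic forms is detected exactly by quantum
$K$-theory: $Z$ carries a nonzero form of positive degree if and only if its
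invariant differs from 1.

\subsubsection{}
The use of Kawamata--Viehweg vanishing to control signs in $K$-theory is due
to Brion \cite{br}. Koll\'ar's theorems on direct images were applied to
evaluation maps in \cite{bm}. The uncrossing argument of Lemma \ref{l:graph}
is borrowed from the theory of minimum cuts \cite{dkl}.

\section{Proofs}

All proper stacks below are nonsingular Deligne--Mumford stacks with
projective coarse spaces. The coarse spaces have quotient singularities. Hence
they have rational singularities, and Hodge theory and the decomposition
theorem apply to them. The space $\mbar_n$ is irreducible and unirational, so
$H^k(\mbar_n,\so)=0$ for $k>0$. We refer to \cite{fp} for the basic geometry.
We write $X=\pp^r$ and $[n]=\{1,\ldots,n\}$.

\subsection{Proof of Theorem \ref{t:1}}
We assume Theorem \ref{t:2}. The Koszul resolution of $\so_Z$ on $\mbar_n$
consists of copies of the line bundles
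\[
 \bigotimes_i\ev_i^*\so(-a_i),\qquad 0\le a_i\le c_i,
\]
placed in degree $-\sum a_i$. Let $I=\{i: a_i>0\}$. The forgetful maps satisfy
$R\pi_*\so=\so$, so the cohomology of this line bundle may be computed on
$\mbar_{|I|}$.

Suppose $|I|=d+2$ and $\sum_{i\in I}(r+1-a_i)\le r+1$. Then
$\sum_{i\in I}(\dim P_i+1)\le r+1$, so these general subspaces are linearly
independent. A curve meeting all of them spans at least a $\pp^{d+1}$, which is
impossible in degree $d$. Since $Z$ is nonempty, this case does not occur.

Theorem \ref{t:2} therefore applies to every nonempty $I$. The corresponding
line bundle contributes to the hypercohomology only in degree
\[
 m+|I|-\sum_{i\in I}a_i\ \geq\ e .
\]
The term $I=\emptyset$ contributes $\cc$ in degree 0. Theorem \ref{t:1}
follows. \qed

\subsection{Proof of Theorem \ref{t:2}}
We assume Theorem \ref{t:3}. First, one of the following holds:
\begin{enumerate}
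\item[(a)] $\ev:\mbar_n\to X^n$ is generically finite onto its image,
\item[(b)] $\ev$ is surjective with general fiber of dimension $e>0$,
\item[(c)] $2\le d<r$ and $n=d+2$.
\end{enumerate}
For $r=1$, the map $\ev$ is always surjective. For $d\geq r\geq2$, a general
map is an immersion with balanced normal bundle $N$ \cite{aly}. The kernel and
cokernel of the differential of $\ev$ are $H^0$ and $H^1$ of $N(-\sum x_i)$,
and one of them vanishes. For $d<r$, a general map is a rational normal curve
in a $\pp^d$. Then $\ev$ is surjective for $n\le d+1$. It is generically
finite for $n\geq d+3$, and for all $n\geq2$ if $d=1$.

Let $g:\widetilde M\to X^n$ be the composition of $\ev$ with a resolution of
the coarse space, and let $L=\so(a_1,\ldots,a_n)$. We must show that $g^*L^{-1}$
has cohomology only in the top degree. In case (a), this is the
Kawamata--Viehweg theorem.

In case (b), let $\widetilde Z$ be a general fiber of $g$. A class which
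vanishes on a dense open set has no Hodge component of type $(0,k)$. By
Theorem \ref{t:3} and Serre duality, $\widetilde Z$ is connected and
$H^j(\widetilde Z,\omega)=0$ for $0<j<e$. We use three results of Koll\'ar
\cite[Theorem 2.1, Proposition 7.6]{ko}:
\begin{enumerate}
\item[(i)] the sheaves $R^jg_*\omega_{\widetilde M}$ are torsion free,
\item[(ii)] $H^i(X^n,R^jg_*\omega_{\widetilde M}\otimes L)=0$ for $i>0$,
\item[(iii)] $R^eg_*\omega_{\widetilde M}=\omega_{X^n}$, as the fibers are
connected.
\end{enumerate}
By (i), only $j=0$ and $j=e$ contribute. Since $a_i\le r$, the bundle
$\omega_{X^n}\otimes L$ has no sections. Hence
$\omega_{\widetilde M}\otimes g^*L$ has no higher cohomology, and Serre duality
concludes.

In case (c), the image of $g$ is the determinantal locus $Y\subset X^n$ of
linearly dependent $n$-tuples, which has rational singularities. The general
fiber over $Y$ is birational to the space of rational normal curves through
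$d+2$ general points of $\pp^d$, which is $M_{0,n}$ \cite{ka}. Therefore
$Rg_*\so=\so_Y$ by \cite[Theorem 7.1]{ko}. The Eagon--Northcott complex
resolves $\so_Y$ by sums of bundles $\so(-b_1,\ldots,-b_n)$ with $b_i\geq0$ and
$\sum b_i\le r+1$. After a twist by $L^{-1}$, such a bundle is acyclic unless
$a_i+b_i\geq r+1$ for all $i$. The hypothesis of Theorem \ref{t:2} excludes
this possibility. \qed

\subsection{Channels}\label{s:channels}
For $I\subset[n]$ with $2\le|I|\le n-2$ and $d_1+d_2=d$, let
\[
 D_{I,d_1}=\mbar_{0,I\cup\bullet}(X,d_1)\times_X\mbar_{0,I^c\cup\bullet}(X,d_2)
\]
be the corresponding boundary divisor of $\mbar_n$. Let $U\subset X^n$ be the
dense open set over which $\mbar_n$ and all the $D_{I,d_1}$ are smooth. The
cohomology groups of their fibers form semisimple, $GL_{r+1}$-equivariant local
systems on $U$.

Let $V$ be an irreducible summand of $R^k\ev_*\cc$ on $U$.
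\begin{enumerate}
\item[(i)] $V$ is \emph{essential} if, for every $i$, it has no nonzero
invariants on a general fiber of the projection $U\to X^{n-1}$ forgetting
$p_i$.
\item[(ii)] A subset $I$ is a \emph{channel} of $V$ if, for some $d_1$, the
system $V$ occurs in the cohomology of the fibers of $D_{I,d_1}$. The complement
of a channel is a channel.
\item[(iii)] A set of four markings is \emph{null} if it can be labelled
$\{a,b,a',b'\}$ so that no channel contains $a,b$ and omits $a',b'$.
\end{enumerate}
If $n\le r+2$, then $GL_{r+1}$ has an open orbit on $X^n$ with connected
stabilizer, and $V$ is constant. So an essential $V$ requires $n\geq r+3$.

Let $x_1,\ldots,x_n\in\pp^1$ be general points, and let $v_i$ be a tangent
vector at $x_i$. A set of markings is \emph{flat} if the corresponding $v_i$
are the values of a global vector field on $\pp^1$. We will use three
properties.
\begin{enumerate}
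\item[(F1)] Two flat sets with three common elements have a flat union.
\item[(F2)] Let $K,K'$ be disjoint sets of size at least 2. If every union of
a pair in $K$ and a pair in $K'$ is flat, then $K\cup K'$ is flat.
\item[(F3)] Let $A,B,C$ be disjoint pairs. If $A\cup B$, $A\cup C$, and
$B\cup C$ are flat, then $A\cup B\cup C$ is flat.
\end{enumerate}
A vector field is determined by three values, which gives (F1) and then (F2).
In (F3), the differences of the three vector fields vanish on $A$, $B$, and
$C$ respectively, and sum to zero. The quadratic forms vanishing on three
general pairs are linearly independent, so the differences are zero.

\begin{proposition}\label{p:1}
Let $V$ be essential. If every null quadruple is flat, then $[n]$ is flat.
\end{proposition}

A quadruple $Q$ is flat exactly when $(v_i)$ is killed by the differential of
the cross-ratio $\crs_Q$. So Proposition \ref{p:1} says that the cross-ratios
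of the null quadruples define a generically finite map from $M_{0,n}$ to a
product of projective lines. The Proposition is proved in Sections \ref{s:r1}
and \ref{s:r2}.

\subsection{Proof of Theorem \ref{t:3}}
Call a class \emph{negligible} if it vanishes on a dense open set. On a
unirational variety, all classes of positive degree are negligible. This
settles $n=0$, and we proceed by induction on $n$.

Let $0\le k<e$, and let $V$ be an irreducible summand of $R^k\ev_*\cc$. Let
$\xi\in H^k(Z,\cc)$ lie in the $V$-isotypic part. We will show that $\xi$ is
constant if $k=0$ and negligible if $k>0$. The assertion spreads out from one
very general fiber to a general fiber, so the points $p_i$ may be chosen
successively as general as we wish.

\subsubsection{}
Suppose $V$ is not essential, say for the index $n$. The invariants along the
fibers of the projection form a local subsystem over a dense open set. Hence
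$V$ is constant on a general fiber. Let $Z'\subset\mbar_{n-1}$ be the space of
maps through $p_1,\ldots,p_{n-1}$, and let $C'\subset\mbar_n$ be its preimage.
By the global invariant cycle theorem for $\ev_n:C'\to X$, the class $\xi$
extends to $C'$.

The induction hypothesis applies to $Z'$, since $\dim Z'=e+r-1>k$. The general
fiber of $C'\to Z'$ is a projective line. Thus $C'$ is connected, and every
class on $C'$ agrees on a dense open set with a class pulled back from $Z'$. If
$k>0$, the extension of $\xi$ is therefore negligible. For general $p_n$, so is
$\xi$.

\subsubsection{}
Suppose $V$ is essential. Consider the map
\[
 (\ev,\phi):\mbar_n\to X^n\times\mbar_{0,n}.
\]
At a general point, the kernel and cokernel of its differential are $H^0$ and
$H^1$ of $f^*T_X(-\sum x_i)$. The bundle $f^*T_X$ is balanced for general $f$.
Indeed, the balanced bundle of rank $r$ and degree $d$ on $\pp^1$ is generated
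by $r+1$ sections, so it is a pull-back of $T_X(-1)$. Hence $(\ev,\phi)$ is
dominant or generically finite.

For fixed $x_i$, the conditions $f(x_i)=p_i$ are linear in $f$. So if
$(\ev,\phi)$ is dominant, $Z$ is birational to a projective bundle over
$M_{0,n}$, and we are done.

If $(\ev,\phi)$ is generically finite, then, by Proposition \ref{p:1} and the
surjectivity of $\phi$, the map
\[
 \Phi=(\crs_Q)_{Q\text{ null}}:\ Z\to\prod_Q\pp^1
\]
is generically finite on every component of $Z$. Let $Q=\{a,b,a',b'\}$ be null,
labelled as in the definition. The class $\crs_Q^*[\mathrm{pt}]$ is represented
by the sum of the divisors $D_{I,d_1}\cap Z$ with $a,b\in I$ and
$a',b'\notin I$. None of these $I$ is a channel. Restriction is a morphism of
local systems, so $\xi$ restricts to zero on each of these divisors. Summing
over $Q$, we find
\[
 \xi\cup\Phi^*\eta=0
\]
for an ample class $\eta$ on $\prod_Q\pp^1$.

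We treat each component of $Z$ separately. By the decomposition theorem
\cite{bbd}, $R\Phi_*\cc[e]$ is the sum of an intersection complex on the image
and a complex of smaller support. Cup product with $\eta$ preserves the two
summands. By the hard Lefschetz theorem, it is injective on intersection
cohomology of degree $k<e$. Hence $\xi$ lies in the second summand and is
negligible. For $k=0$, this means $\xi=0$. \qed

\subsection{Proof of Proposition \ref{p:1} for $r=1$}\label{s:r1}
Let $f:C\to\pp^1$ be a stable map and $p\in\pp^1$ a point. Over a small
punctured disc around $p$, the map $f$ is \'etale. We may compose $f$ over the
disc with a small translation and reglue along the boundary annuli. This
deformation preserves the nodes. It moves the images of the special points over
$p$ and fixes the images of all the others. In particular, $U$ contains the
configuration space of distinct points.

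By equivariance, $V$ is a representation of the pure mapping class group
$\Gamma=\pi_1(M_{0,n})$ of the target. For an embedded arc $\alpha$ joining two
of the points and avoiding the others, let $\tau_\alpha$ be the Dehn twist
around $\alpha$. These twists generate $\Gamma$. The twists along a star of arcs
from $p_s$ to all the other points generate the subgroup $\Gamma_s$ which pushes
$p_s$. As $V$ is essential, no $\Gamma_s$ fixes a nonzero vector.

\begin{lemma}\label{l:twist}
Let $I$ be a channel. Let $\alpha,\beta$ be disjoint arcs, each joining a point
of $I$ to a point of $I^c$. Then, on $V$,
\begin{equation}\label{e:twist}
 (\tau_\alpha-1)(\tau_\beta-1)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{e:twist} on the cohomology of a fiber $D$ of $D_{I,d_1}$. Let
$\alpha$ join $p_a$ to $p_{a'}$, and let $\beta$ join $p_b$ to $p_{b'}$. Choose
disjoint closed discs $N\supset\alpha$ and $N'\supset\beta$ containing no other
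$p_i$. Let $p_{a'}$ and $p_{b'}$ move in the interiors of these discs. Let
$y:D\to\pp^1$ be the image of the separating node, and put
\[
 D'=y^{-1}(N),\qquad D''=y^{-1}\big(\overline{\pp^1\setminus N}\big).
\]
Over any point other than $y$, the deformation above can be applied to the two
sides of the node independently. So $\ev$ remains a submersion along $D''$ when
$p_{a'}=p_a$, and along $D'$ when $p_{b'}=p_b$. Along $y^{-1}(\partial N)$, the
map $(\ev,y)$ is a submersion. By Ehresmann's theorem, $\tau_\alpha$ acts
trivially on $H^*(D'')$, and $\tau_\beta$ acts trivially on
\[
 H^*(D',\partial D')=H^*(D,D'').
\]
The image of $\tau_\alpha-1$ in $H^*(D)$ thus comes from $H^*(D,D'')$ and is
fixed by $\tau_\beta$. The two twists commute, so \eqref{e:twist} follows.
\end{proof}

Assume every null quadruple is flat, but $[n]$ is not. By Lemma \ref{l:twist},
equation \eqref{e:twist} holds for any two disjoint arcs whose four endpoints
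are not flat.

We claim \eqref{e:twist} holds for all disjoint arcs $\alpha,\beta$. Let $A,B$
be their pairs of endpoints. We may assume $A\cup B$ is flat. By (F1), there is
a marking $s$ for which $A\cup B\cup\{s\}$ is not flat. Let $w$ lie in the image
of $(\tau_\alpha-1)(\tau_\beta-1)$. Choose a star of arcs from $p_s$ which meets
$\alpha\cup\beta$ only in endpoints, and let $\delta$ be the arc ending at $p_t$.
If $t\in A$, then $B\cup\{s,t\}$ is not flat by (F1), and similarly if $t\in B$.
Otherwise, one of $A\cup\{s,t\}$ and $B\cup\{s,t\}$ is not flat by (F3). In every
case $\tau_\delta w=w$. So $\Gamma_s$ fixes $w$, and $w=0$. The claim is proved.

Now complete an arbitrary arc to a triangle enclosing no further points. Label
the vertices $1,2,3$, so that the given arc is the side $12$ and the lantern
relation reads
\[
 \tau_{123}=\tau_{13}\tau_{23}\tau_{12}.
\]
Here $\tau_{123}$ is the twist around the triangle. Let $V_{ij}$ be the image of
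$\tau_{ij}-1$. On the sphere, $\tau_{ij}$ and $\tau_{123}$ are full twists of the
complementary discs. They are therefore products of twists along arcs disjoint
from the side $ij$. By the claim, both fix $V_{ij}$ pointwise.

Let $w\in V_{12}$. The lantern relation gives $\tau_{13}\tau_{23}w=w$. Hence
\[
 u=(\tau_{23}-1)w=(\tau_{13}^{-1}-1)w\ \in\ V_{23}\cap V_{13}.
\]
The vector $u$ is fixed by $\tau_{13},\tau_{23},\tau_{123}$, and so by
$\tau_{12}$. It is also fixed by the twists along arcs from $p_1$ which avoid the
side $23$. Thus $\Gamma_1$ fixes $u$, and $u=0$. Then $w$ is fixed by $\tau_{13}$,
by $\tau_{23}$, and by the twists along arcs from $p_3$ which avoid the side $12$.
Thus $\Gamma_3$ fixes $w$, and $w=0$.

Every twist $\tau_\alpha$ therefore acts trivially on $V$. This is impossible,
as $V$ is essential. \qed

\subsection{Proof of Proposition \ref{p:1} for $r\geq2$}\label{s:r2}

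\subsubsection{Trace functions}
Let $G=SL_{r+1}$. Fix an isomorphism $\ql\cong\cc$. The $V$-isotypic parts of the
local systems of Section \ref{s:channels} are defined over a number field. Apply
generic base change \cite{sga} to the $\mathcal{H}om$ sheaves between them and
to their direct images under the projections $U\to X^{n-1}$ (compare
\cite[\S6.1]{bbd}). Over the algebraic closure of a finite field $\ff$ of large
characteristic, we obtain an essential irreducible summand of $R^k\ev_*\ql$
which has all the channels of $V$. Let $\cE$ be the simple perverse sheaf on
$X^n$ extending it.

Only finitely many geometrically simple perverse sheaves will occur, all of them
constituents of mixed complexes. After enlarging $\ff$, we fix for each a model
over $\ff$ which is pure of weight 0. Let $\ff_q$ run through the finite
extensions of $\ff$, and let $t_\cF$ be the trace function of $\cF$ on
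$\ff_q$-points. Norms and inner products are taken with respect to counting
measure. By Deligne's theorem \cite{de}, in the form
\cite[Theorem 1.7.2]{katz}, geometrically simple $\cF,\cF'$ of weight 0 on the
same variety satisfy
\begin{equation}\label{e:orth}
 \|t_\cF\|=1+o(1),\qquad \la t_\cF,t_{\cF'}\ra=o(1)
 \ \text{ if } \cF\not\cong\cF' \text{ geometrically},
\end{equation}
as $q\to\infty$. We write $t=t_\cE$. Applying \eqref{e:orth} on open subsets, we
see that $t$ has norm $o(1)$ on every proper closed subset of $X^n$.

\begin{lemma}\label{l:average}
Let a connected algebraic group $H$ act on a dense open set $Y\subset X^n$.
Either $t|_Y$ is invariant under $H(\ff_q)$ for all $q$, or its average over
$H(\ff_q)$ has norm $o(1)$.
\end{lemma}

\begin{proof}
The squared norm of the average is
\[
 |H(\ff_q)|^{-1}\sum_{h,x}t(hx)\overline{t(x)}.
\]
The two pull-backs of $\cE$ to $H\times Y$ are simple perverse sheaves up to a
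shift. If they are not geometrically isomorphic, this quantity is $o(1)$ by
\eqref{e:orth}. Otherwise their trace functions are proportional, and $h=1$
shows the factor is 1.
\end{proof}

Call $I\subset[n]$ \emph{neutral} if $t$ is invariant under $G(\ff_q)$ acting on
the coordinates in $I$ alone. Constituents of $G$-equivariant perverse sheaves
are equivariant, so $[n]$ is neutral. Hence complements of neutral sets are
neutral. The commutator of $g$ acting on $I$ and $h$ acting on $J$ is $[g,h]$
acting on $I\cap J$. As $G(\ff_q)$ is perfect, intersections of neutral sets are
neutral. The minimal nonempty neutral sets, which we call \emph{atoms},
therefore partition $[n]$.

Every atom has at least three elements. A singleton is not neutral, because the
local system is essential. If $\{i,j\}$ were neutral, then $t$ would be
independent of $p_i$ away from $p_i=p_j$, and $\{i\}$ would be neutral by Lemma
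\ref{l:average}.

\subsubsection{The rank of a channel}
For $I\subset[n]$, we regard a function on $X^n(\ff_q)$ as a matrix with rows
indexed by $X^I(\ff_q)$ and columns indexed by $X^{I^c}(\ff_q)$. Let
\[
 \nu=|X(\ff_q)|=(1+o(1))\,q^r.
\]

\begin{lemma}\label{l:rank}
There is a sequence $q\to\infty$ along which, for every channel $I$, the matrix
$t$ lies within distance $o(1)$ of a matrix of rank at most $\nu$.
\end{lemma}

\begin{proof}
Let $\pi:X^n\times X\to X^n$ be the projection. We denote the last coordinate by
$y$. Push the constant sheaves on the two factors of $D_{I,d_1}$ forward to
$X^I\times X$ and $X^{I^c}\times X$. By the K\"unneth formula, the results have
simple constituents $\cA$ and $\cB$ such that $\cE$ is a perverse constituent of
\[
 \cK=R\pi_*(\cA\otimes\cB).
\]
Here pull-backs to $X^n\times X$ are understood.

The sheaves $\cA$ and $\cB$ are $G$-equivariant. Local sections of $G\to X$ make
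both of them constant in $y$. It follows that $\cA\otimes\cB$ is pure of weight
0 and that $\cA\otimes\cB[-r]$ is perverse. By \cite[\S5.4]{bbd}, the perverse
cohomology ${}^p\mathcal{H}^j\cK$ is pure of weight $j$, and it satisfies the
relative hard Lefschetz symmetry about $j=-r$. So the largest $j$ for which
$\cE$ occurs in ${}^p\mathcal{H}^j\cK$ is at least $-r$.

Let $a,b,w$ be the trace functions of $\cA,\cB,\cK$. Expand $w$ in the trace
functions of the constituents of $\cK$, and let $c_\cE$ be the coefficient of
$t$. It is an alternating sum of Frobenius eigenvalues, and those in degree $j$
have absolute value $q^{j/2}$. Choose a sequence of extensions of $\ff$ along
which the arguments of all these eigenvalues, for all channels, tend to 0. Then
\begin{equation}\label{e:lower}
 |c_\cE|\geq(1-o(1))\,q^{-r/2}.
\end{equation}

Let $a_0$ be the sum of $a$ over $y$, and write $a=a_0/\nu+a_1$. Decompose $b$ in
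the same way. Then
\[
 w=\frac{a_0\otimes b_0}{\nu}+w_1,\qquad
 w_1(x,x')=\sum_ya_1(x,y)\,b_1(x',y).
\]
The matrix $w_1$ has rank at most $\nu$. The group $G(\ff_q)$ acts 2-transitively
on $X(\ff_q)$, so the functions of sum zero form an irreducible representation of
dimension $\nu-1$. By Schur's lemma, $a_1$ and $b_1$ are scalar multiples of
isometric embeddings of this representation. Therefore
\begin{equation}\label{e:upper}
 \|w_1\|^2=\frac{\|a_1\|^2\,\|b_1\|^2}{\nu-1}\le(1+o(1))\,q^{-r}.
\end{equation}

The function $a_0\otimes b_0$ is the trace function of an external product of
complexes, whose constituents are external products. If $\cE$ is one of them, then
$t$ has rank 1. If not, we have an expansion $w_1=\sum_\cF c_\cF\,t_\cF$ over a
fixed finite set of simple sheaves, in which $c_\cE$ is as above. By
\eqref{e:orth} and \eqref{e:upper},
\[
 \sum_\cF|c_\cF|^2\le(1+o(1))\,q^{-r}.
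\]
By \eqref{e:lower}, the coefficient $c_\cE$ alone exhausts this bound. Hence
$\|w_1/c_\cE-t\|=o(1)$.
\end{proof}

\subsubsection{Entropy}
Let $\psi=t/\|t\|$. For $I\subset[n]$, regard $\psi$ as a matrix as above, and put
$\rho_I=\psi\psi^*$. This is a positive semidefinite matrix of trace 1 and size at
most $\nu^n$. Passing to a subsequence of the sequence of Lemma \ref{l:rank}, we
may assume all the limits
\[
 S(I)=\lim_{q\to\infty}\frac{-\operatorname{tr}(\rho_I\log\rho_I)}{\log q}
\]
exist. The matrices $\rho_I$ and $\rho_{I^c}$ have the same nonzero eigenvalues,
so $S(I)=S(I^c)$. The strong subadditivity theorem of Lieb and Ruskai \cite{lr}
gives
\begin{equation}\label{e:ssa}
 S(I\cap J)+S(I\cup J)\le S(I)+S(J).
\end{equation}
If $I$ is a channel, the $\nu$ largest eigenvalues of $\rho_I$ have sum $1-o(1)$
by Lemma \ref{l:rank}. Hence
\begin{equation}\label{e:channel}
 S(I)\le r\qquad\text{for every channel } I.
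\end{equation}

Lower bounds come from symmetry. Suppose a finite group acts unitarily and
commutes with $\rho_I$. Let $\mu_\sigma$ be the trace of $\rho_I$ on the isotypic
part of an irreducible representation $\sigma$. Each eigenvalue there has
multiplicity at least $\dim\sigma$, so it is at most $1/\dim\sigma$. Thus
\begin{equation}\label{e:sym}
 -\operatorname{tr}(\rho_I\log\rho_I)\geq\sum_\sigma\mu_\sigma\log\dim\sigma.
\end{equation}
We need the following facts about $G(\ff_q)$, for fixed $r\geq2$ and large $q$
\cite{tz}:
\begin{enumerate}
\item[(R1)] Every nontrivial irreducible representation has dimension at least
$q^r-1$.
\item[(R2)] Every irreducible representation which does not occur in the functions
on $\ff_q^{r+1}\setminus0$ has dimension at least $c\,q^{r+1}$, where $c>0$ is
independent of $q$.
\end{enumerate}

We say $I$ \emph{splits} a set $A$ if both $I$ and $I^c$ meet $A$.

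\begin{lemma}\label{l:split}
If $I$ splits $j$ atoms, then $S(I)\geq jr$.
\end{lemma}

\begin{proof}
For each split atom $A$, let a copy of $G(\ff_q)$ act on the coordinates in
$I\cap A$. Since $A$ is neutral, this action commutes with $\rho_I$. Since
$I\cap A$ is not neutral, Lemma \ref{l:average} shows that $\rho_I$ has trace
$o(1)$ on the invariants of this copy. Now apply \eqref{e:sym} and (R1) to
$G(\ff_q)^j$.
\end{proof}

Suppose there are at least two atoms. By \eqref{e:channel} and Lemma
\ref{l:split}, no channel splits two of them. So the union of a pair in an atom
$A$ and a pair in another atom $A'$ is null, hence flat. By (F2), $A\cup A'$ is
flat. Atoms have at least three elements, so $[n]$ is flat by (F1), as required.

\subsubsection{The case of one atom}
We now assume $[n]$ is the only atom. Then $S(I)\geq r$ for all nonempty proper
subsets $I$. Let $\cC$ be the family of those with $S(I)=r$. It is closed under
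complements and contains the channels. Two sets $I,J$ \emph{cross} if the four
sets
\[
 I\cap J,\quad I\cap J^c,\quad I^c\cap J,\quad I^c\cap J^c
\]
are nonempty. If two members of $\cC$ cross, these four sets belong to $\cC$ by
\eqref{e:ssa}.

Suppose a set $K$ with $2\le|K|\le n-2$ is crossed by no channel. Then the union of
a pair in $K$ and a pair in $K^c$ is null, and $[n]$ is flat by (F2). It remains to
derive a contradiction from the opposite assumption:
\begin{equation}\label{e:crossed}
 \text{every $K$ with $2\le|K|\le n-2$ is crossed by a channel.}
\end{equation}

\begin{lemma}\label{l:graph}
Under \eqref{e:crossed}, the pairs belonging to $\cC$ are the edges of a connected
graph on $[n]$.
\end{lemma}

\begin{proof}
Let $K$ be a nonempty proper subset. By \eqref{e:crossed}, there is a channel
different from $K$ and $K^c$. This channel or its complement meets both $K$ and
$K^c$. Let $J$ be a smallest member of $\cC$ meeting both. Then $|J|\le n-2$, and
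we will show $|J|=2$.

If not, we may assume $|J\cap K|\geq2$. Let $L$ be a channel crossing $J\cap K$. If
$L$ crosses $J$, then $J\cap L$ and $J\cap L^c$ belong to $\cC$. Both meet $K$, and
one of them meets $K^c$. If $L$ does not cross $J$, then one of $L,L^c$ is a proper
subset of $J$. Since it crosses $J\cap K$, it meets both $K$ and $K^c$. In either
case, the choice of $J$ is contradicted.
\end{proof}

\begin{lemma}\label{l:pair}
Let $\{i,j\}\in\cC$. On the affine chart $(\ff_q^r)^n$, the function $t$ is
invariant under the substitutions
\begin{equation}\label{e:sub}
 p_i\mapsto\lambda p_i+(1-\lambda)p_j,\qquad\lambda\in\ff_q^* .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{e:sym} to $G(\ff_q)$ acting on $(p_i,p_j)$. The trivial representation
has $\mu_\sigma=o(1)$ by Lemma \ref{l:average}. Since $S(\{i,j\})=r$, (R1) and (R2)
show that $t$ lies, up to $o(1)$, in the isotypic parts of the representations
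occurring in the functions on $\ff_q^{r+1}\setminus0$.

The stabilizer of two distinct points $p_i,p_j$ has four orbits on
$\ff_q^{r+1}\setminus0$: the vectors over $p_i$, over $p_j$, over the rest of the
line $\overline{p_ip_j}$, and over the complement of the line. An equivariant map
from the functions on $\ff_q^{r+1}\setminus0$ to the functions of $(p_i,p_j)$ is a
combination of the sums over these orbits. So on the locus $p_i\neq p_j$,
\[
 t=\varphi_1(p_i)+\varphi_2(p_j)+\varphi_3(\overline{p_ip_j})+o(1),
\]
where the $\varphi$'s also depend on the other $n-2$ points. We may take
$\varphi_1$ and $\varphi_2$ to have mean zero in $p_i$ and $p_j$ respectively.

The three terms are orthogonal up to a relative error $O(q^{-1/2})$. Indeed, two
distinct points of a random line form a uniformly random pair of distinct points.
The values of two functions of mean zero at such a pair have correlation
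$O(1/\nu)$. Consequently, averaging over lines multiplies the mean square of such a
function by $O(1/q)$.

The function $\varphi_1$ is independent of $p_j$, and $\{j\}$ is not neutral. Hence
$\la t,\varphi_1\ra=o(1)$ by Lemma \ref{l:average}, and $\|\varphi_1\|=o(1)$.
Similarly $\|\varphi_2\|=o(1)$. So $t$ is within $o(1)$ of $\varphi_3$, which is
invariant under \eqref{e:sub}. Lemma \ref{l:average} for the multiplicative group
now gives exact invariance.
\end{proof}

For an edge $\{i,j\}$, the substitutions \eqref{e:sub} in the two directions
generate the group of invertible $2\times2$ matrices with row sums 1. This group
contains the transposition of $p_i$ and $p_j$. By Lemma \ref{l:graph}, the function
$t$ on the affine chart is then symmetric, and it is invariant under \eqref{e:sub}
for all $i\neq j$.

Composing dilations of $p_1$ about $p_j$ and about $p_2$, we obtain the translations
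of $p_1$ by all multiples of $p_j-p_2$. Since $n\geq r+3$, these vectors span
$\ff_q^r$ on a dense open set, where $t$ is therefore independent of $p_1$. By Lemma
\ref{l:average}, the singleton $\{1\}$ is neutral. This contradiction rules out
\eqref{e:crossed} and completes the proof of Proposition \ref{p:1}. \qed

\section{Examples}

\subsection{Quantum $K$-invariants of $\pp^1$}
Let $d\geq2$, and let $N_{n,d}$ be the invariant with $n$ point insertions. Every
Gromov--Witten subvariety has even dimension $2d-2$. Since
$[\so_p]=1-[\so(-1)]$, Section \ref{s:schur} gives
\[
 N_{n,d}=1+\sum_{s=1}^n\binom ns b_s,\qquad
 b_s=\dim H^{2d-2}(\mbar_0,W_1^{\otimes s}).
\]
So $N_{n,d}\geq1$, and all iterated differences of $N_{n,d}$ in $n$ are
nonnegative.

For $d=2$, the coarse space of $\mbar_0$ is the plane of branch divisors. The
bundle $W_1$ has rank 1, its square is the pull-back of $\so(-1)$, and the covering
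involution acts on it by $-1$. Hence $b_{2j}=\binom{j-1}{2}$ and $b_{2j+1}=0$. We
find $N_{n,2}=1$ for $n\le5$, and
\[
 N_{6,2}=2,\qquad N_{7,2}=8,\qquad N_{8,2}=32 .
\]
The corresponding surfaces are regular, with $p_g=1,7,31$.

\subsection{Rational plane curves}
The rational plane curves of degree $d$ through $3d-1-e$ general points form a
linear section of the Severi variety. In general this section is not normal, and
the Lefschetz hyperplane theorem does not control the forms on a resolution. By
Theorem \ref{t:1}, a resolution has holomorphic forms only in degrees 0 and $e$. For
example, the surface of rational curves through $3d-3$ general points is regular
for every $d$.

\subsection{The hypotheses}
We conclude with two examples which mark the limits of the results.
\begin{enumerate}
\item[(i)] The condition for $n=d+2$ in Theorem \ref{t:2} cannot be dropped. For
conics in $\pp^3$ with $n=4$, the image of $\ev$ is a hypersurface $Y$ of dimension
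11 with $\omega_Y=\so(-3,-3,-3,-3)$. The pull-back of this bundle has nonzero
$H^{11}$, while $\dim\mbar_4=12$.
\item[(ii)] Theorem \ref{t:1} does not extend to all homogeneous targets. Take
curves of bidegree $(2,1)$ in $\pp^1\times\pp^1$, with six point conditions pulled
back from the first factor. The Gromov--Witten subvariety has dimension 5. It
dominates the surface with $p_g=1$ found above, so it carries a nonzero holomorphic
2-form.
\end{enumerate}

\end{document}
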